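# Short proofs of the Vasy–Wrochna theorems on Hadamard two-point functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasy and Wrochna showed that Klein–Gordon fields and their Hadamard two-point functions extend across the conformal boundary of an even asymptotically de Sitter spacetime. We prove this without radial point estimates, variable-order spaces or Poisson operators. Adding an angular variable reduces the problem on the hyperbolic caps to elliptic theory on a closed manifold. Adding a boost variable turns the equation near the conformal boundary into an ordinary wave equation. We also show that the published wave front bound needs one more term. Finally, we give a short proof of their other main theorem, that data at null infinity of an asymptotically Minkowski spacetime define Hadamard two-point functions.

## 1. Introduction

Pairings are antilinear in the first argument, and $o$ is the zero section. Let $P$ be formally self-adjoint, and let $G$ be its advanced minus its retarded propagator. *Two-point functions* are continuous operators $\Lambda^\pm:C_c^\infty\to\mathcal D'$ such that
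$$P\Lambda^\pm=\Lambda^\pm P=0,\qquad \Lambda^\pm\ge0,\qquad \Lambda^+-\Lambda^-=iG .$$
On a spacetime, let $\Sigma^\pm$ be the future and past null cones in the cotangent bundle, and put $\Sigma=\Sigma^+\cup\Sigma^-$. Let $\mathcal C^\pm$ be the set of pairs of points of $\Sigma^\pm$ on a common bicharacteristic. The pair $\Lambda^\pm$ is *Hadamard* if $\mathrm{WF}'(\Lambda^\pm)=\mathcal C^\pm$.

We reprove both main theorems of [VW]. Our Theorem 1 is their extension theorem (Theorems 1.2 and 6.4, with Proposition 6.2). Our Theorem 2 is their asymptotically Minkowski theorem (Theorem 1.1).

### Previous proofs

The proof of the extension theorem in [VW] rests on three earlier results:

- the Fredholm theory of [V1], based on radial point estimates and used with variable Sobolev orders;
- the comparison in [V2] of the resulting inverses with the hyperbolic resolvents and the de Sitter propagators;
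- the adjointness of these inverses [V3].

Zworski [Z] shortened the microlocal analysis of one cap, and Warnick [Wa] gave a treatment of it by energy methods. Wrochna [Wr] made the extension explicit on exact de Sitter space.

For the Minkowski theorem, [VW] constructs approximate solutions to infinite order and builds Poisson operators from them. It then proves that these invert the data maps, and derives a pairing formula using module regularity. Molodyk [Mo] has recently proved the Hadamard property of the in and out states of *massive* fields by microlocal methods.

I know of no other proof of either theorem in the generality of [VW].

### What is new

1. Theorem 1 is proved from classical elliptic and hyperbolic theory, including the construction of the propagators. The extension follows by duality from one fact: $P$ is bijective on smooth functions on the complement of either cap. The wave front bound follows from Hörmander's propagation theorem in one more dimension, along rays that meet no radial point.

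2. The wave front bound in [VW, Definition 6.3] omits pairs of nonzero covectors conormal to the conformal boundary. We prove that bound with these pairs added, and show that none of them can be left out. The correction concerns only pairs of points that both lie on the conformal boundary.

3. Theorem 2 is derived from Green's formula and one commutator, with no approximate solutions, Poisson operators or module regularity. The expansion at null infinity is used only to match our formula with the definition in [VW]. We do not need global hyperbolicity, which [VW, Theorem 5.8] assumes for the exact Hadamard condition.

Several ingredients are borrowed. Adding variables to remove a boundary degeneracy is a classical device, which I recall from the work of Baouendi and Goulaouic. The multiplier $\partial_v$ is the red-shift multiplier of Dafermos and Rodnianski, as used in [Wa]. The substitution $v=\rho s$ is Kruskal's, and is also the radiation-field blow-up of [BVW]. The commutator in Section 3 adapts the proof of [V3, Theorem 1]. The use of Cauchy–Schwarz for wave front sets is standard; see [SVW] and [VW].

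### Standard tools

We use elliptic theory on closed manifolds, stability of the semi-Fredholm index, the Cauchy problem on globally hyperbolic spacetimes [BGP], and the calculus of wave front sets [H, §8.2].

*Propagation* means [H, Theorem 26.1.1]: if $A$ has real principal symbol, then $\mathrm{WF}(u)\setminus\mathrm{WF}(Au)$ lies in the characteristic set and is invariant under the Hamilton flow in the complement of $\mathrm{WF}(Au)$. Section 3 uses the same statement, and the symbol calculus, for b-operators.

## 2. Extension across the de Sitter boundary

### 2.1 Setting and statement

As in [VW, §6], let $X=X_+\cup X_0\cup X_-$ be a closed manifold of dimension $n+1$. The compact caps $X_\pm$ are glued to $X_0$ along $S_\pm=\partial X_\pm$. Put $S=S_+\cup S_-$ and $Z=X_0^\circ$.

Near $S$ there is a collar $(-\delta,\delta)_v\times S_y$. The function $x$ is smooth and positive off $S$, and equals $|v|^{1/2}$ in the collar. The metric $g$ is Riemannian on $X_\pm^\circ$ and Lorentzian on $Z$. In the collar,
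$$g=\frac{dx^2+h(v)}{x^2}\quad(v>0),\qquad g=\frac{dx^2-h(v)}{x^2}\quad(v<0),$$
where $h(v)$ is a smooth family of metrics on $S$. Every null geodesic of $Z$ runs between $S_-$ and $S_+$. The spacetime $Z$ is globally hyperbolic, and the level sets of $v$ near either end are Cauchy surfaces.

Fix $\sigma\in\mathbb R$ and put $\alpha=n/2+i\sigma$. With $\Delta$ and $\Box$ both denoting $-\operatorname{div}\operatorname{grad}$, define
$$P=x^{-\alpha-2}\big(\Box-\sigma^2-\tfrac{n^2}4\big)x^\alpha\ \text{ on }Z,\qquad P=x^{-\alpha-2}\big(-\Delta+\sigma^2+\tfrac{n^2}4\big)x^\alpha\ \text{ on }X_\pm^\circ .$$
This operator is formally self-adjoint for the density $x^{n+2}|dg|$. Multiplying solutions by $x^\alpha$ and sources by $x^{\alpha+2}$ preserves pairings, and identifies the theory of $P|_Z$ with Klein–Gordon theory on $Z$. We make this identification throughout.

Write $d\mathrm{vol}_{h(v)}=J\,dy$, where $dy=d\mathrm{vol}_{h(0)}$. Since $x\partial_x=2v\partial_v$, on both sides of $S$ the density is $\frac12J\,dv\,dy$ and
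$$P=4\partial_vv\partial_v+4i\sigma\partial_v+(\partial_v\log J)(4v\partial_v+2\alpha)-\Delta_{h(v)}. \tag{1}$$
So both are smooth on $X$. After conjugating by a positive smooth function equal to $(J/2)^{1/2}$ in the collar, the density there is $dv\,dy$ and
$$P=4\partial_vv\partial_v+4i\sigma\partial_v-L_v . \tag{2}$$
Here $L_v$ is a smooth family of symmetric differential operators on $S$ with principal symbol $|\eta|^2_{h(v)}$. The characteristic set of $P$ is $\Sigma\cup N$, where $\Sigma$ lies over $Z$ and $N=N^*S\setminus o$.

We make the assumption of [VW, Theorem 6.4]: $\sigma$ is not a pole of the continued resolvent of either cap. We use it only in the following form.

**(H)** On each cap, $\big((\sigma+i\epsilon)^2+n^2/4-\Delta\big)^{-1}:xL^2(dg)\to x^{-1}L^2(dg)$ stays bounded as $\epsilon\downarrow0$.

Let $\mathrm{Sol}(Z)$ be the space of smooth solutions of $Pu=0$ on $Z$. Let $\mathrm{Sol}(X)$ be the space of distributional solutions on $X$ with wave front set in $N$. For $f\in C_c^\infty(Z)$, let $E_\pm f$ be the solution of $Pu=f$ on $Z$ that vanishes near $S_\pm$. Then $G_Z=E_+-E_-$ maps $C_c^\infty(Z)$ onto $\mathrm{Sol}(Z)$ [BGP, Theorem 3.4.7].

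**Theorem 1.** *Assume* (H).

(a) *For $f\in C^\infty(X)$, the equation $Pu=f$ has exactly one solution $P_\pm^{-1}f\in\mathcal D'(X)$ that is smooth near $X_\pm$. With $G=P_+^{-1}-P_-^{-1}$, the maps*
$$C^\infty(X)/PC^\infty(X)\xrightarrow{\ G\ }\mathrm{Sol}(X)\xrightarrow{\ \text{restriction}\ }\mathrm{Sol}(Z)$$
*are bijective. They identify the symplectic forms defined by $G$ and $G_Z$.*

(b) *Every Hadamard pair $\Lambda_Z^\pm$ on $Z$ extends uniquely to two-point functions $\Lambda^\pm$ on $X$. The extension is the pull-back under the isomorphism in* (a), *and*
$$\mathrm{WF}'(\Lambda^\pm)\subset\mathcal C^\pm\cup(o\times N)\cup(N\times o)\cup(N\times N). \tag{3}$$

(c) *For either sign, each point of $N\times N$ lies in $\mathrm{WF}'(\Lambda^\pm)$ for some Hadamard pair $\Lambda_Z^\pm$.*

The inverses used in [VW] produce solutions that are smooth near $X_\pm$. By (a), they coincide with ours.

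### 2.2 The cap: adding an angle

**Lemma 1.** *$P$ is bijective on $C^\infty(X_\pm)$, the space of functions smooth in $(v,y)$ up to the boundary.*

*Proof.* We treat $X_+$.

*Injectivity.* Let $Pu=0$, with $P$ in the form (1), and put $w_\epsilon=x^{\alpha+\epsilon}u\in L^2(dg)$. Formula (1) also holds for complex $\sigma$. Replacing $\sigma$ by $\sigma-i\epsilon$ changes $\alpha$ to $\alpha+\epsilon$ and changes the coefficients of $P$ by $O(\epsilon)$. Hence
$$\big((\sigma-i\epsilon)^2+n^2/4-\Delta\big)w_\epsilon=O(\epsilon)\quad\text{in }xL^2(dg).$$
Take complex conjugates and apply (H). This gives $w_\epsilon\to0$ in $x^{-1}L^2(dg)$, so $u=0$.

*An elliptic operator.* From now on we use (2). Form a closed manifold $Y$ by gluing $X_+^\circ\times\mathbb S^1_\theta$ to $\{z\in\mathbb C:|z|^2<\delta\}\times S_+$ through $z=\sqrt v\,e^{i\theta}$. Let $\mathcal H^k$ be the rotation-invariant part of $H^k(Y)$, with norm $\|\cdot\|_k$. Then $\mathcal H^0=L^2(X_+)$. The smooth invariant functions are $C^\infty(X_+)$, and they are dense in each $\mathcal H^k$.

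Let $\kappa(v)$ be a real cutoff supported in the collar and equal to $1$ near $v=0$. Since
$$\partial_{z_1}^2+\partial_{z_2}^2=4\partial_vv\partial_v+v^{-1}\partial_\theta^2,$$
the operator
$$A=P-4i\sigma\kappa\partial_v+x^{-2}\partial_\theta^2$$
is smooth on $Y$, with negative definite principal symbol. It commutes with rotations, and $A-c$ is invertible for large $c$. So $A:\mathcal H^2\to\mathcal H^0$ is Fredholm of index zero. On invariant functions put $P_t=A+4it\kappa\partial_v$ for $t\in\mathbb R$, so that $P_\sigma=P$.

*The index does not depend on $t$.* Let $u\in C^\infty(X_+)$ be supported in the collar, and write $u'=\partial_vu$. For any real function $\tau(v)$, integration by parts gives
$$\operatorname{Re}\langle u',(vu')'+i\tau u'\rangle=\tfrac12\|u'\|_0^2 . \tag{4}$$
With $\tau=0$ this gives $\|u'\|_0\le2\|(vu')'\|_0\le C\|u\|_2$. Thus $P_t:\mathcal H^2\to\mathcal H^0$ is bounded and continuous in $t$.

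A second integration by parts gives
$$-2\operatorname{Re}\langle u',L_vu\rangle=\langle u(0),L_0u(0)\rangle_{S_+}+\langle u,(\partial_vL_v)u\rangle\ge-C\|u\|_0\|u'\|_0-C\|u\|_1^2 .$$
Here we used that $L_0$ is bounded below and that $\|u(0)\|_{S_+}^2\le2\|u\|_0\|u'\|_0$. Together with (4), for $\tau=\sigma+(t-\sigma)\kappa$, this yields
$$\|u'\|_0\le C(\|P_tu\|_0+\|u\|_1).$$
Apply this to $\kappa u$, for general $u$, and use the elliptic estimate for $A$. We obtain
$$\|u\|_2\le C_t(\|P_tu\|_0+\|u\|_1),\qquad u\in\mathcal H^2. \tag{5}$$
The inclusion $\mathcal H^2\subset\mathcal H^1$ is compact, so every $P_t$ is semi-Fredholm. Hence $P$ has the same index as $A$, namely zero.

*Regularity.* Suppose $u\in\mathcal H^2$ and $Pu=f\in C^\infty(X_+)$. Then $u$ is smooth in the interior. Apply (5) to difference quotients of $\kappa u$ along flows of vector fields on $S_+$. The commutators of these difference quotients with $P$ involve only $L_v$, and are uniformly bounded from $\mathcal H^2$ to $\mathcal H^0$. By induction, all $y$-derivatives of $\kappa u$ lie in $\mathcal H^2$.

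By (4), each of these has a $v$-derivative in $L^2$. So $u$ is continuous in $v\ge0$ with values in $C^\infty(S_+)$.

Put $F=(f+L_vu)/4$. The equation reads $(v^{1+i\sigma}u')'=v^{i\sigma}F$. Since $u'\in L^2$ and $v^{-1-i\sigma}\notin L^2$, it follows that
$$u'(v)=\int_0^1s^{i\sigma}F(sv)\,ds .$$
Thus if $u$ is $C^k$ in $v$ with values in $C^\infty(S_+)$, it is $C^{k+1}$. So $u\in C^\infty(X_+)$.

The kernel of $P$ on $\mathcal H^2$ is therefore trivial. Index zero makes $P$ surjective, and regularity finishes the proof. ∎

### 2.3 Crossing the boundary: adding a boost

After shrinking the collar, extend $L_v$ to all $v\in\mathbb R$, locally constant for large $|v|$. On $\mathbb R_t\times\mathbb R_r\times S_+$ put $\rho=r+t$, $s=r-t$ and
$$W=4\partial_\rho\partial_s-L_{\rho s}=-\partial_t^2+\partial_r^2-L_{r^2-t^2}.$$
This is a smooth wave operator on a globally hyperbolic spacetime. For smooth $u(v,y)$ define
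$$u^\sharp=\rho_+^{i\sigma}\,u(\rho s,y),$$
where $\rho_+^{i\sigma}$ equals $\rho^{i\sigma}$ for $\rho>0$ and vanishes otherwise. The function $\partial_su^\sharp=\rho_+^{1+i\sigma}u'(\rho s,y)$ is locally Lipschitz, so differentiating it in $\rho$ produces no delta function. Comparing with (2), we get
$$Wu^\sharp=(Pu)^\sharp \tag{6}$$
as distributions.

Let $\Omega_\pm=X_\pm\cup Z=X\setminus X_\mp$. These sets are open.

**Lemma 2.** *$P$ is bijective on $C^\infty(\Omega_\pm)$, with continuous inverse $T_\pm$. It is also bijective on $\mathcal E'(\Omega_\pm)$, with inverse $T_\pm^*$.*

*Proof.* We treat $\Omega_+$. By Lemma 1 and smooth extension, it suffices to solve $Pu=f$ uniquely among smooth functions vanishing on $X_+$. By the Cauchy problem on $Z$, it suffices to do this near $S_+$. Note that if a smooth function vanishes for $v\ge0$, then its lift is smooth and supported in $\{t\ge|r|\}$.

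Suppose $Pu=0$. Then $Wu^\sharp=0$ for $t<\sqrt\delta$, and $u^\sharp=0$ for $t<0$. So $u^\sharp=0$ for $t<\sqrt\delta$. Setting $r=0$ shows that $u=0$ in the collar.

For existence, cut $f$ off to the collar. There is exactly one smooth solution $U$ of $WU=f^\sharp$ supported in $\{t\ge|r|\}$. This set and $W$ are invariant under $(\rho,s)\mapsto(c\rho,s/c)$ for $c>0$. Uniqueness therefore gives
$$U(c\rho,s/c,y)=c^{i\sigma}U(\rho,s,y).$$
So $U=u^\sharp$ with $u(v,y)=U(1,v,y)$. This $u$ is smooth and vanishes for $v\ge0$, and it solves $Pu=f$ near $S_+$ by (6).

The inverse is continuous by the open mapping theorem. The last assertion follows by taking adjoints. ∎

The same lift gives the one microlocal fact we need.

**Lemma 3.** *If $q\in\Sigma$, and $q'\in N\cup o$ lies over $X_\pm$, then $(q,q')\notin\mathrm{WF}'(T_\pm)$.*

*Proof.* Let $K$ be the kernel of $T_+$, and $I$ the kernel of the identity. Then $PK=I$, with $P$ acting in the first variable. The base point of $q'$ is not in $Z$. Propagation on the product manifold therefore lets us move $q$ along its bicharacteristic into the collar of $S_+$, keeping $q'$ fixed. Write $q=(v_0,y_0,\xi_0,\eta_0)$, where $v_0<0$ and $4|v_0|\xi_0^2=|\eta_0|^2\ne0$.

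The kernel $K$ is smooth in its first variable, with values in distributions in the second. So it can be lifted in the first variable, and (6) gives $WK^\sharp=I^\sharp$. Up to a smooth factor,
$$I^\sharp=\rho_+^{i\sigma}\,\delta(\rho s-v')\,\delta(y-y').$$
Hence $\eta=\eta'$ on $\mathrm{WF}'(I^\sharp)$. Since $q'$ has $\eta'=0$, no pair $(\tilde q,q')$ with $\eta\neq0$ lies in $\mathrm{WF}'(I^\sharp)$.

Let $\tilde q=-2t\xi_0\,dt+\eta_0\,dy$ be the pull-back of $q$ at $r=0$, $t=|v_0|^{1/2}$. It is null for $W$. By the symmetry $r\mapsto-r$, its bicharacteristic stays in $r=0$ and has no $dr$ component. Being null, it has $\eta\ne0$ throughout.

Follow this bicharacteristic to $t<0$. There $\rho<0$, so $K^\sharp$ vanishes. By propagation, $(\tilde q,q')\notin\mathrm{WF}'(K^\sharp)$.

On $\rho>0$, the distribution $K^\sharp$ is a nonvanishing smooth multiple of the pull-back of $K$ by a submersion. Hence $(q,q')\notin\mathrm{WF}'(K)$. ∎

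### 2.4 Proof of Theorem 1

Fix a real $\chi\in C^\infty(X)$ equal to $1$ near $X_+$ and to $0$ near $X_-$.

**(a)** A solution of $Pu=0$ on $X$ that vanishes on $Z$ is zero. Indeed, $P$ annihilates $\chi u\in\mathcal E'(\Omega_+)$ and $(1-\chi)u\in\mathcal E'(\Omega_-)$, so Lemma 2 applies.

The distribution
$$P_+^{-1}f=\chi T_+f+T_-^*(f-P\chi T_+f)$$
solves $Pu=f$ and is smooth near $X_+$. Any such solution is smooth on $\Omega_+$ by propagation, so it equals $T_+f$ there. It is therefore unique. The same argument constructs $P_-^{-1}$.

It follows that $PG=GP=0$, and that $Gf$ is smooth on $Z$. By ellipticity, $Gf\in\mathrm{Sol}(X)$. If $Gf=0$, then $P_+^{-1}f=P_-^{-1}f$ is smooth on $\Omega_+\cup\Omega_-=X$, so $f\in PC^\infty(X)$.

For $f\in C_c^\infty(Z)$, the function $T_\pm f$ is $E_\pm f$ extended by zero. Hence $(Gf)|_Z=G_Zf$. So restriction is surjective as well as injective, and $\mathrm{Sol}(X)=GC_c^\infty(Z)$.

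Every class in $C^\infty(X)/PC^\infty(X)$ thus has a representative in $C_c^\infty(Z)$. On such representatives $\langle f,Gf'\rangle=\langle f,G_Zf'\rangle$, so the symplectic forms agree.

**(b)** Define a continuous map $R:C^\infty(X)\to C_c^\infty(Z)$ by
$$Rf=f-P\big(\chi T_+f+(1-\chi)T_-f\big)=[P,\chi](T_-f-T_+f).$$
Then $RP=0$ and $f-Rf\in PC^\infty(X)$. If $f\in C_c^\infty(Z)$, then $f-Rf\in PC_c^\infty(Z)$.

Consequently
$$\Lambda^\pm=R^*\Lambda_Z^\pm R$$
extends $\Lambda_Z^\pm$, and is the only extension annihilated by $P$ on both sides. It is nonnegative. Likewise $G=R^*G_ZR$, so $\Lambda^+-\Lambda^-=iG$.

Let $(q,q')\in\mathrm{WF}'(\Lambda^\pm)$. By ellipticity in each variable, $q,q'\in\Sigma\cup N\cup o$. If both base points lie in $Z$, then $(q,q')\in\mathcal C^\pm$. Since $\Lambda^\pm$ is hermitian, (3) follows once we exclude the case where $q\in\Sigma$ and $q'\in N\cup o$ lies over a cap.

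On $Z\times X$ we have $\Lambda^\pm=\Lambda_Z^\pm R$, and $\mathrm{WF}'(\Lambda_Z^\pm)\subset\Sigma\times\Sigma$. By the composition rule [H, Theorem 8.2.14], the remaining case requires some $q''\in\Sigma$ with
$$(q'',q')\in\mathrm{WF}'(R)\subset\mathrm{WF}'(T_+)\cup\mathrm{WF}'(T_-).$$
Say $q'$ lies over $X_+$. Lemma 3 rules out $T_+$. The kernel of $T_-$ vanishes near $Z\times X_+$, because $T_-$ is continuous on $C^\infty(\Omega_-)$. This proves (3).

**(c)** In the collar of $S_\pm$, formula (2) gives
$$P(v_+^{-i\sigma}b)=v_+^{-i\sigma}(4\partial_vv\partial_v-4i\sigma\partial_v-L_v)b .$$
By Borel's lemma, choose $b$ supported in this collar such that, at $v=0$,
$$b=1,\qquad 4(k+1-i\sigma)\partial_v^{k+1}b=\partial_v^k(L_vb)\quad(k\ge0).$$
Then $w_\pm=v_+^{-i\sigma}b$ satisfies $Pw_\pm\in C^\infty(X)$. So $u_\pm=w_\pm-P_\pm^{-1}Pw_\pm$ lies in $\mathrm{Sol}(X)$, and differs from $w_\pm$ by a smooth function near $S_\pm$.

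The localized Fourier transform of $v_+^{-i\sigma}$ has size comparable to $|\xi|^{-1}$ in both directions. So if $q,q'\in N$ lie over $S_j$ and $S_k$, then $(q,q')\in\mathrm{WF}'(u_j\otimes\bar u_k)$. By polarization, $(q,q')\in\mathrm{WF}'(u\otimes\bar u)$ for some $u\in\mathrm{Sol}(X)$.

Hadamard pairs on $Z$ exist [FNW]. Let $\Lambda^\pm$ be the extension of one. Since $u$ is smooth on $Z$, the pair $\Lambda^\pm+u\otimes\bar u$ also extends a Hadamard pair. For each sign, at least one of the two extensions has $(q,q')$ in its wave front set. ∎

Take $q=dv$ and $q'=-dv$ in (c). These lie in different components of the characteristic set. So the bound printed in [VW], which has only the flow-out of the diagonal and the terms $o\times N$ and $N\times o$, cannot hold for all Hadamard pairs.

## 3. Asymptotically Minkowski spacetimes

### 3.1 Setting and statement

The notation of this section is independent of Section 2. Let $(M,g)$ and the rescaled wave operator $P$ satisfy Definition 2.1 and Hypotheses 2.1, 3.1 and 3.2 of [VW], with weight $l=0$. Write $H^m$, $\Psi^m$ and $\mathrm{WF}_b$ for the unweighted b-Sobolev spaces, b-pseudodifferential operators and b-wave front set.

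The theorem concerns the following objects, which we take as given, as [VW] does.

**Geometry** [BVW, §3]. The operator $P$ is a second-order b-operator, formally self-adjoint for $\rho^{\dim M}|dg|$. Near the light cones at infinity $S_\pm$ there are coordinates $(\rho,v,y)$ with $S_\pm=\{\rho=v=0\}$. At $S_\pm$ the density equals $\frac12\frac{d\rho}{\rho}\,dv\,dy$, where $dy$ is the Riemannian volume of $S_\pm$.

The radial set $\mathcal R_\pm$ consists of the nonzero covectors $\gamma\,dv$ over $S_\pm$. Each of its halves is a sink or a source. Every other null bicharacteristic runs between $\mathcal R_-$ and $\mathcal R_+$. On $\mathcal R_+$, the principal symbol $p$ satisfies
$$H_p\gamma=4\gamma^2,$$
and $\Sigma^\pm$ corresponds to $\pm\gamma>0$.

**Propagators** [GHV]. Let $\mathcal K=\ker P\cap H^\infty$, which is finite-dimensional. Let $\Pi$ project onto $\mathcal K^\perp$ along a subspace of $H^\infty$. When $P$ is invertible, $\Pi=1$.

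The advanced and retarded Fredholm inverses $P_\pm^{-1}$ are continuous from $H^\infty$ to $H^0$, and from $\mathcal E'(M^\circ)$ to $H^{-\infty}$. For $f$ in either space and $\phi\in H^\infty$,
$$PP_\pm^{-1}f=\Pi f,\qquad \mathrm{WF}_b(P_\pm^{-1}f)\cap\mathcal R_\pm=\emptyset,\qquad P_\pm^{-1}P\phi-\phi\in\mathcal K .$$
We normalize them by $P_\pm^{-1}=\Pi^*P_\pm^{-1}\Pi$, which does not change their forms on $\mathcal K^\perp$. Put $G=P_+^{-1}-P_-^{-1}$.

**Data.** For $f\in H^\infty$, the data $a^\pm\in L^2(\mathbb R_\sigma\times S_+)$ of $Gf$ are defined in [VW] through the expansion of [BVW]. Near $S_+$, modulo $H^m$ for some $m>1/2$, the solution $Gf$ equals
$$J=\sum_\pm\iint\rho^{i\sigma}e^{iv\gamma}|\gamma|^{i\sigma-1}\chi^\pm(\gamma)\,a^\pm(\sigma,y)\,d\gamma\,d\sigma .$$
Here $\chi^\pm$ is smooth, supported in $\pm\gamma\ge0$, and equal to $1$ near $\pm\infty$. The two-point functions of [VW] are the forms $\|a^\pm\|^2$ times a normalizing constant.

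On $\mathcal A=\{u\in H^{-\infty}:Pu\in H^\infty\}$ define the hermitian *Green form*
$$\beta(u,w)=i\big(\langle u,Pw\rangle-\langle Pu,w\rangle\big).$$
Choose $Q^\pm\in\Psi^0$ microlocally equal to $1$ near $\mathcal R_+\cap\Sigma^\pm$, and to $0$ near the rest of $\mathcal R_+\cup\mathcal R_-$.

**Theorem 2.** *The formula*
$$\langle f,\Lambda^\pm f'\rangle=\pm\beta\big(Q^\pm P_-^{-1}f,\,Q^\pm P_-^{-1}f'\big),\qquad f,f'\in H^\infty,$$
*defines a Hadamard pair, independent of $Q^\pm$. Moreover,*
$$\langle f,\Lambda^\pm f\rangle=8\pi^2\|a^\pm\|^2 .$$

The constant, printed as $(8\pi)^{-1}$ in [VW], is forced by the commutation relation once the measure $d\sigma\,dy$ is fixed. Reversing the time orientation gives the same theorem for data at $S_-$.

### 3.2 Proof of Theorem 2

**Step 1: the algebraic relations.** If $\mathrm{WF}_b(u)\cap\mathrm{WF}_b(w)=\emptyset$, a microlocal partition of unity justifies integration by parts, and so $\beta(u,w)=0$.

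Let $f\in H^\infty$ and $u=P_-^{-1}f$. Ellipticity and propagation give
$$\mathrm{WF}_b(u)\subset\mathcal R_+,\qquad \mathrm{WF}_b(P_+^{-1}f)\subset\mathcal R_- .$$
Hence $Q^+u$ and $Q^-u$ lie in $\mathcal A$ and have disjoint wave front sets. Modulo $H^\infty$, they are independent of the choice of $Q^\pm$, and their sum is $u$. So $\Lambda^\pm$ is well defined. It is continuous, by the closed graph theorem applied to $f\mapsto PQ^\pm u$.

If $f\in PH^\infty$, then $u\in H^\infty$. Hence $\Lambda^\pm P=P\Lambda^\pm=0$. Finally, $PGf=0$ gives
$$\langle f,(\Lambda^+-\Lambda^-)f\rangle=\beta(u,u)=\beta(u,u-P_+^{-1}f)=-\beta(u,Gf)=i\langle f,Gf\rangle .$$

**Step 2: positivity.** We use the freedom in $Q^+$ to push the cutoff to high frequency. Choose a real $\theta\in C_c^\infty((1,2))$ with $\int\theta^2\,dt/t=1$. Put
$$\psi(t)=\int_{-\infty}^t\theta(s)^2\,\frac{ds}s,\qquad b_\epsilon(\gamma)=\gamma^{1/2}\theta(\epsilon\gamma).$$
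Let $\zeta$ be a cutoff to the coordinate neighbourhood, equal to $1$ near $S_+$. Take $Q\in\Psi^0$ microlocally equal to $1$ near $\mathcal R_+$, microsupported in $\{\gamma\ne0\}$, and with kernel supported where $\zeta=1$. Set
$$Q_\epsilon=\zeta\,\psi(\epsilon D_v)Q,\qquad B_\epsilon=\zeta\,b_\epsilon(D_v)Q .$$
Since $\gamma$ is elliptic on $\mathrm{WF}'(Q)$, these are bounded families in $\Psi^0$ and $\Psi^{1/2}$ respectively (compare [H, Theorem 18.1.35]). As $\epsilon\to0$, they tend to zero in every higher order. Each $Q_\epsilon$ is an admissible choice of $Q^+$.

Recall that $u\in H^0$ and $\mathrm{WF}_b(u)\subset\mathcal R_+$. By density of $H^\infty$ in $H^0$, we have the following fact.

$(*)$ If $E_\epsilon\to0$ in some $\Psi^k$, and $E_\epsilon$ is bounded in $\Psi^0$ microlocally near $\mathcal R_+$, then $E_\epsilon u\to0$ in $H^0$.

In particular $Q_\epsilon u\to0$, and also $Q_\epsilon Pu\to0$. Therefore
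$$\langle f,\Lambda^+f\rangle=\beta(u,Q_\epsilon u)=\langle u,i[P,Q_\epsilon]u\rangle+o(1).$$
Near $\mathcal R_+$, the principal symbol of the commutator is
$$\epsilon\psi'(\epsilon\gamma)H_p\gamma=b_\epsilon^2\,\gamma^{-2}H_p\gamma .$$
Let $F\in\Psi^0$ have symbol $\gamma^{-2}H_p\gamma$ there. Applying $(*)$ to $i[P,Q_\epsilon]-B_\epsilon^*FB_\epsilon$ gives
$$\langle f,\Lambda^+f\rangle=\langle B_\epsilon u,FB_\epsilon u\rangle+o(1).$$

The symbol of $F-4$ vanishes on $\mathcal R_+$. So for each $\delta>0$ there is an $E\in\Psi^0$, microsupported away from $\mathcal R_+$, such that
$$\|(F-4)w\|\le\delta\|w\|+\|Ew\|+C_\delta\|w\|_{H^{-1/2}} .$$
For $w=B_\epsilon u$, the last two terms tend to zero by $(*)$. Taking $\delta=1$ shows that $\|B_\epsilon u\|$ stays bounded. Since $\delta$ is arbitrary,
$$\langle f,\Lambda^+f\rangle=4\lim_{\epsilon\to0}\|B_\epsilon u\|^2\ge0 . \tag{7}$$
Replacing $D_v$ by $-D_v$ reverses the sign of the commutator and gives the same formula for $\Lambda^-$.

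**Step 3: the wave front set.** Let $B\in\Psi^0$ have kernel compactly supported in $M^\circ\times M^\circ$, with $\mathrm{WF}'(B)\cap\Sigma^+=\emptyset$. Choose $Q^+$ microsupported away from $\Sigma^-\cup\mathrm{WF}'(B)$.

For $f\in H^{-k}$ put $u=P_-^{-1}Bf$. Propagation from $\mathcal R_-$ gives $\mathrm{WF}_b(u)\cap\Sigma^+\subset\mathcal R_+$. With ellipticity, this shows that
$$PQ^+u=Q^+\Pi Bf+[P,Q^+]u\in H^\infty .$$
The map $f\mapsto Q^+u$ is bounded from $H^{-k}$ to some $H^{-k'}$. By the closed graph theorem, $f\mapsto PQ^+u$ is bounded from $H^{-k}$ to $H^{k'}$. Hence, for smooth $f$ and every $k$,
$$\langle Bf,\Lambda^+Bf\rangle\le C_k\|f\|_{H^{-k}}^2 .$$

Apply this to localized plane waves $f_\xi=\phi(z)e^{iz\cdot\xi}$. It shows that $\langle f_\xi,\Lambda^+f_\xi\rangle$ decreases rapidly on any closed cone $\Gamma$ such that $\operatorname{supp}\phi\times\Gamma$ misses $\Sigma^+$. By continuity, it is polynomially bounded for all $\xi$. The Cauchy–Schwarz inequality for $\Lambda^+\ge0$, and the same argument for $\Lambda^-$, now give
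$$\mathrm{WF}'(\Lambda^\pm)\subset(\Sigma^\pm\cup o)\times(\Sigma^\pm\cup o).$$
These two sets meet only in the zero section, and $\Lambda^+-\Lambda^-=iG$. So the Hadamard condition follows from
$$\mathrm{WF}'(G)=\mathcal C^+\cup\mathcal C^-.$$

To obtain this identity without global hyperbolicity, we use [DH, Theorem 6.5.3]. It assumes that no complete null bicharacteristic stays over a compact set, and that bicharacteristic segments with ends over a compact set stay over a fixed compact set. It provides parametrices $E_+$ and $E_-$ that propagate singularities only to the past and only to the future, respectively, and
$$\mathrm{WF}'(E_+-E_-)=\mathcal C^+\cup\mathcal C^-.$$
Both assumptions hold on $M^\circ$. Indeed, null bicharacteristics starting over a compact set converge uniformly to the sinks in one direction and to the sources in the other.

For $f\in\mathcal E'(M^\circ)$, the distribution $w=(P_\pm^{-1}-E_\pm)f$ satisfies $Pw\in C^\infty(M^\circ)$. It is microlocally smooth on each null bicharacteristic near its end at $S_\pm$, so it is smooth by propagation. By the closed graph theorem, $P_\pm^{-1}-E_\pm$ has a smooth kernel. This proves the identity.

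**Step 4: comparison with the data.** Return to $f\in H^\infty$ and $u=P_-^{-1}f$. Near $S_+$ we have $u=-Gf$ modulo $H^\infty$. So $Qu=-\zeta J$ modulo $H^m$, with $m>1/2$.

The operator $b_\epsilon(D_v)$ has norm $O(\epsilon^{m-1/2})$ from $H^m$ to $L^2$. Its commutator with $\zeta$ has norm $O(\epsilon^{1/2})$ on $L^2$. Hence
$$B_\epsilon u=-\zeta^2b_\epsilon(D_v)J+o(1)\quad\text{in }H^0 .$$
For small $\epsilon$, the substitution $t=\epsilon\gamma$ gives $b_\epsilon(D_v)J=\epsilon^{-1/2}j(\rho/\epsilon,v/\epsilon,y)$, where
$$j=\iint\rho^{i\sigma}e^{ivt}\,t^{i\sigma-1/2}\theta(t)\,a^+(\sigma,y)\,dt\,d\sigma .$$
By Plancherel's theorem, $\int|j|^2\frac{d\rho}\rho\,dv\,dy=4\pi^2\|a^+\|^2$. Rescaling and dominated convergence then give
$$\|B_\epsilon u\|^2\to\tfrac12\cdot4\pi^2\|a^+\|^2 .$$
By (7), $\langle f,\Lambda^+f\rangle=8\pi^2\|a^+\|^2$. The proof for $\Lambda^-$ is the same. ∎

## References

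[BGP] C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.

[BVW] D. Baskin, A. Vasy, J. Wunsch, Asymptotics of radiation fields in asymptotically Minkowski space, *Amer. J. Math.* 137 (2015), 1293–1364.

[DH] J. J. Duistermaat, L. Hörmander, Fourier integral operators II, *Acta Math.* 128 (1972), 183–269.

[FNW] S. A. Fulling, F. J. Narcowich, R. M. Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime II, *Ann. Physics* 136 (1981), 243–272.

[GHV] J. Gell-Redman, N. Haber, A. Vasy, The Feynman propagator on perturbations of Minkowski space, *Comm. Math. Phys.* 342 (2016), 333–384.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators* I–IV, Springer.

[Mo] M. Molodyk, Classical and quantum scattering of massive Klein–Gordon fields in asymptotically flat spacetimes, arXiv:2610.17819.

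[SVW] A. Strohmaier, R. Verch, M. Wollenberg, Microlocal analysis of quantum fields on curved spacetimes: analytic wavefront sets and Reeh–Schlieder theorems, arXiv:math-ph/0202003.

[V1] A. Vasy, Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces (with an appendix by S. Dyatlov), *Invent. Math.* 194 (2013), 381–513.

[V2] A. Vasy, Resolvents, Poisson operators and scattering matrices on asymptotically hyperbolic and de Sitter spaces, *J. Spectr. Theory* 4 (2014), 643–673.

[V3] A. Vasy, On the positivity of propagator differences, *Ann. Henri Poincaré* 18 (2017), 983–1007.

[VW] A. Vasy, M. Wrochna, Quantum fields from global propagators on asymptotically Minkowski and extended de Sitter spacetimes, arXiv:1512.08052.

[Wa] C. Warnick, On quasinormal modes of asymptotically anti-de Sitter black holes, *Comm. Math. Phys.* 333 (2015), 959–1035.

[Wr] M. Wrochna, Conformal extension of the Bunch–Davies state across the de Sitter boundary, arXiv:1711.04011.

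[Z] M. Zworski, Resonances for asymptotically hyperbolic manifolds: Vasy's method revisited, *J. Spectr. Theory* 6 (2016), 1087–1114.
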